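\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\D}{{\rm D}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\reg}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
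\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Homological units of varieties with enough holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abuaf conjectured that the algebra $\Ho^*(X,\reg_X)$ of a smooth complex projective variety is a derived invariant. We prove this whenever the holomorphic forms on $X$, twisted by powers of the canonical bundle, satisfy a non-degeneracy condition at one point. There is no restriction on the dimension, the Kodaira dimension, or the degrees of the forms. The result applies to all free quotients of products of hyperk\"ahler varieties of equal dimension at least four. It answers Krug's question on the derived invariance of varieties with $\IP^n[k]$-units for $k=4$, and for every $k$ when $n\ge2$ is prime to the order of the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

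This paper is about the graded algebra $\Ho^*(\reg_X)$ of a smooth complex projective variety $X$. Abuaf \cite{Abu17} named it the \textit{homological unit} and conjectured that it depends only on the bounded derived category $\D(X)$. Up to complex conjugation it is the algebra of holomorphic forms. So the conjecture contains the derived invariance of the Hodge numbers $h^{p,0}$.

The invariance of $h^{1,0}$ is due to Popa and Schnell \cite{PS}, and that of $h^{2,0}$ and $h^{\dim X-2,0}$ to Abuaf \cite{Abu26a,Abu26b}. Caucci and Pareschi \cite{CP} treat all $h^{p,0}$ for varieties of maximal Albanese dimension. The conjecture itself holds in dimension at most four, and under assumptions on the Fourier--Mukai kernel or on the algebras $\bigoplus_p\Ho^{p,p}$ of both varieties \cite{Abu17}. It holds for hyperk\"ahler varieties by Huybrechts and Nieper-Wi\ss kirchen \cite{HNW}, and for direct factors of holomorphic symplectic varieties by \cite{Abu26b}, which builds on Taelman's work \cite{Tae}. (The preprint \cite{Abu19} announces the invariance of all $h^{p,0}$, but the later paper \cite{Abu26b} treats $h^{3,0}$ as open. We make no use of it.)

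The results on irregular and symplectic varieties rest on forms of degree one and two. A test case for higher degrees was proposed by Krug \cite{Kru}. A variety has a \textit{$\IP^n[k]$-unit} if $\omega_X$ is trivial and $\Ho^*(\reg_X)\cong\IC[x]/x^{n+1}$ with $\deg x=k$. For $k=2$ these are the hyperk\"ahler varieties. Krug constructs examples for every even $k$. In \cite[Sect.\ 6.5]{Kru} he asks whether these classes are closed under derived equivalence, and notes that the method of \cite{HNW} does not appear to extend to $k>2$.

We give a criterion that uses forms of any degree. For alternating forms $\alpha,\beta$ on a vector space $W$, let $\eta\mapsto\{\alpha,\beta\}_\eta$ be the linear map $\wedge^2W\to\wedge^*W^\vee$ with
\begin{equation}\label{bracket}
\{\alpha,\beta\}_{u\wedge v}=\iota_u\alpha\wedge\iota_v\beta-\iota_v\alpha\wedge\iota_u\beta\,.
\end{equation}

\begin{definition}\label{enough}
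A set $A$ of forms on $W$ is \textit{non-degenerate} if for every $0\ne\eta\in\wedge^2W$ there are $\alpha,\beta\in A$ with $\{\alpha,\beta\}_\eta\neq0$. A \textit{twisted form} on $X$ is a global section of $\Omega_X^k\otimes\omega_X^m$ with $k\ge 0$ and $m\in\IZ$. We say that $X$ has \textit{enough forms} if the values of the twisted forms at some point of $X$ are a non-degenerate set.
\end{definition}

The choice of a trivialisation of $\omega_X$ at the point is irrelevant. Our main result is

\begin{theorem}\label{main}
Let $\Phi\colon\D(X)\to\D(X')$ be an equivalence, and assume that $X$ has enough forms. Let $L$ and $L'$ be ample line bundles on $X$ and $X'$. Then:
\begin{enumerate}
\item The objects $\Phi(L^m)$ and $\Phi^{-1}(L'^m)$ have non-zero rank for all but finitely many $m\in\IZ$.
\item There is an isomorphism of graded algebras $\Ho^*(\reg_X)\cong\Ho^*(\reg_{X'})$.
\item We have $h^q(\omega_X^m)=h^q(\omega_{X'}^m)$ for all $q$ and $m$.
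\end{enumerate}
\end{theorem}

Nothing is assumed about $X'$ or $\Phi$. The hypothesis holds for varieties of maximal Albanese dimension and for varieties with a generically non-degenerate $2$-form or bivector field. If $k$ and $\dim X\ge 2k$ are even, it also holds as soon as one twisted $k$-form is sufficiently general at one point. It therefore reaches varieties which have no forms of small positive degree.

\begin{theorem}\label{HKthm}
Let $X=(Y_1\times\dots\times Y_r)/G$, where $Y_a$ is hyperk\"ahler of dimension $2d_a$ and the finite group $G$ acts freely. Assume that $\gcd(d_1,\dots,d_r)>1$. Then every Fourier--Mukai partner of $X$ is a free quotient of a product of hyperk\"ahler varieties, and has the same homological unit as $X$.
\end{theorem}

\begin{cor}\label{Pcor}
Let $X$ have a $\IP^n[k]$-unit with $n\ge2$. Assume that $k=4$, or that the order of $\pi_1(X)$ is prime to $n$. Then every Fourier--Mukai partner of $X$ has a $\IP^n[k]$-unit.
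\end{cor}

For $n\geq 2$, this covers all the varieties constructed in \cite[Sects.\ 4.3 and 6.1]{Kru}, since the orders of their fundamental groups are powers of $n+1$. We do not prove Abuaf's conjecture in general, and Krug's question remains open in some cases; see Section \ref{limits}.

The step from (i) to (ii) and (iii) in Theorem \ref{main} is Abuaf's trace argument, so the work lies in (i). Suppose first that $\omega_X$ is trivial. We consider the Lie algebra of infinitesimal symmetries of the action of Hochschild cohomology on $\Ho^*(X,\IC)$. It contains the Lefschetz $\fsl_2$-triples of both $X$ and $X'$. If $X$ has enough forms, then the part of this Lie algebra which moves the class of a point is of Hermitian type. Inside it, the Hodge--Riemann relations force the gradings of $X$ and $X'$ to be conjugate. The class of a point of $X'$ then lies in the same compact orbit as that of a point of $X$, and this gives (i). For general $X$, we restrict $\Phi$ to the fibres of a fibration defined by the support of its kernel.

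Section \ref{prelim} collects the known results that we need. In Section \ref{forms} we give examples of varieties with enough forms. Section \ref{trivial} treats the case of trivial canonical bundle, and Section \ref{general} completes the proofs. Section \ref{remarks} contains a variant of the main theorem and describes the limits of the method.

\section{Notations and preliminaries}\label{prelim}

\subsection{Notations and conventions}\label{conv}
\begin{enumerate}
\item Unless stated otherwise, varieties are smooth, connected and projective over $\IC$. We write $N=\dim X$.
\item Equivalences are exact and linear. By Orlov's theorem, which holds over any field, they are Fourier--Mukai transforms. They commute with Serre functors, and preserve the dimension and the order of the canonical bundle \cite[Thm.\ 5.14, Prop.\ 4.1]{Huy}.
\item If $\omega_X$ has finite order, $\pi\colon\widetilde X\to X$ is the canonical cover. Every equivalence $\Phi\colon\D(X)\to\D(X')$ then lifts to an equivalence $\widetilde\Phi\colon\D(\widetilde X)\to\D(\widetilde X')$ with $\widetilde\Phi\pi^*\cong\pi'^*\Phi$; see \cite{BM} and \cite[Prop.\ 7.18]{Huy}.
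\item If $c_1(X)=0$ in real cohomology, then $\omega_X$ has finite order and $X$ has a Ricci-flat K\"ahler metric. A tensor field is holomorphic if and only if it is parallel for this metric (Bochner's principle).
\item If moreover $\chi(\reg_X)\ne0$, then $\pi_1(X)$ is finite. The universal cover $\widehat X$ is then a product of hyperk\"ahler varieties and of simply connected strict Calabi--Yau varieties of even dimension at least $4$. Its automorphisms respect the decomposition up to permutation of the factors. See \cite{Bea} for this and the previous item.
\item Commutators of operators are taken in the graded sense.
\end{enumerate}

\subsection{The action of Hochschild cohomology}
The graded commutative algebra
\[
B(X)=\bigoplus_{p,q}\Ho^q(X,\wedge^pT_X),\qquad\text{graded by }p+q,
\]
acts on $\Ho^*(X,\IC)=\bigoplus\Ho^q(X,\Omega_X^p)$ by contraction. The summand $\Ho^q(\wedge^pT_X)$ acts with bidegree $(-p,q)$. If $\omega_X$ is trivial, we equip
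\[
M(X)=\bigoplus_p\Ho^{p,p}(X,\IR)\qquad\text{with}\qquad\langle u,v\rangle=\sum_p(-1)^p\int_Xu_p\,v_{N-p}\,.
\]
For the Mukai vectors $v(F)=\mathrm{ch}(F)\sqrt{\mathrm{td}_X}$ we then have $\chi(F,F')=\langle v(F),v(F')\rangle$.

\begin{theorem}\label{HH}
An equivalence $\Phi\colon\D(X)\to\D(X')$ induces an isomorphism $\Phi^{\Ho}\colon\Ho^*(X,\IR)\to\Ho^*(X',\IR)$ with $\Phi^{\Ho}v(F)=v(\Phi F)$. Its complexification preserves the grading by $p-q$, and intertwines the actions of $B(X)$ and $B(X')$ along an isomorphism of these algebras. If $\omega_X$ is trivial, $\Phi^{\Ho}$ restricts to an isometry $M(X)\to M(X')$.
\end{theorem}

The statement on $B$ is due to Calaque, Rossi and Van den Bergh \cite{CRV} and to Macr\`i and Stellari \cite{MS}; see also \cite[Sect.\ 2]{Tae}. For the rest, see \cite[Sect.\ 5.2]{Huy}.

\subsection{The trace argument}

\begin{lemma}[\cite{Abu17}]\label{trace}
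Let $\Phi\colon\D(X)\to\D(X')$ be an equivalence. Assume that there are line bundles $L$ and $L'$ such that $\Phi(L)$ and $\Phi^{-1}(L')$ have non-zero rank. Then parts (ii) and (iii) of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
Set $F=\Phi(L)$. The natural map
\[
\Ho^*(\omega_{X'}^m)\to\Ext^*(F,F\otimes\omega_{X'}^m)\cong\Ext^*(L,L\otimes\omega_X^m)=\Ho^*(\omega_X^m)
\]
is injective, because the first arrow followed by the trace is multiplication by $\rk F$. By symmetry, both sides have the same dimension, so the map is bijective. For $m=0$ it is a homomorphism of graded algebras.
\end{proof}

\section{Varieties with enough forms}\label{forms}

\subsection{First examples}
The points at which the twisted forms are non-degenerate make up a Zariski open set. Having enough forms passes to finite \'etale covers.

For $1$-forms we have $\{\alpha,\beta\}_\eta=(\alpha\wedge\beta)(\eta)$. So $X$ has enough forms if its twisted $1$-forms span some cotangent space. This is the case if $X$ has maximal Albanese dimension, or if $\omega_X$ or $\omega_X^{-1}$ is big.

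For a $2$-form we have $\{\sigma,\sigma\}_{u\wedge v}=2\,\iota_u\sigma\wedge\iota_v\sigma$. So one generically symplectic twisted $2$-form is enough. A generically non-degenerate bivector field yields such a form, via $\wedge^{N-2}T_X\cong\Omega_X^2\otimes\omega_X^{-1}$.

In higher degrees we use the following lemma.

\begin{lemma}\label{monomial}
Let $W=W_1\oplus\dots\oplus W_r$, where $W_a$ has dimension $2d_a$ and carries a symplectic form $\sigma_a$. If $1\le j_a\le d_a/2$ for all $a$, then the single form $\alpha=\sigma_1^{j_1}\wedge\dots\wedge\sigma_r^{j_r}$ is non-degenerate.
\end{lemma}

\begin{proof}
For $u\in W_a$ and $v\in W_b$ we have
\[
\{\alpha,\alpha\}_{u\wedge v}=2j_aj_b\;\iota_u\sigma_a\wedge\iota_v\sigma_b\wedge\prod_c\sigma_c^{2j_c-\delta_{ac}-\delta_{bc}}\,.
\]
This form has degree $4j_c-\delta_{ac}-\delta_{bc}$ along $W_c$. Hence the summands $\wedge^2W_a$ and $W_a\otimes W_b$, $a<b$, of $\wedge^2W$ are sent to different multidegrees. Multiplication by $\sigma_c^s$ is injective on $\wedge^iW_c^\vee$ for $s+i\le d_c$. In our situation $s+i=2j_c\le d_c$, so the map is injective on each summand.
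\end{proof}

Taking all $j_a=1$ and using openness, we see that a general $k$-form is non-degenerate if $k\geq 2$ and $\dim W\ge2k$ are even.

\subsection{Quotients of products of hyperk\"ahler varieties}

\begin{prop}\label{HKenough}
The varieties $X$ of Theorem \ref{HKthm} have enough forms.
\end{prop}

\begin{proof}
Let $n\ge2$ divide all the $d_a$, and let $\sigma_a$ be a symplectic form on $Y_a$. The form $\alpha=\prod_a\sigma_a^{d_a/n}$ is non-degenerate by Lemma \ref{monomial}. The group $G$ permutes the lines $\IC\sigma_a$ belonging to isomorphic factors, so it acts on $\alpha$ by a character $\rho$. It acts on the volume form $\alpha^n$ by $\rho^n$. We have
\[
|G|\cdot\chi(\reg_X)=\prod_a(d_a+1)\equiv1\pmod n\,,
\]
so there is an $m$ such that $|G|$ divides $1+mn$. Then $\alpha\otimes(\alpha^n)^{\otimes m}$ is invariant and descends to a twisted form on $X$.
\end{proof}

\subsection{Varieties with $\IP^n[k]$-units}

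\begin{prop}\label{Penough}
The varieties $X$ of Corollary \ref{Pcor} have enough forms.
\end{prop}

\begin{proof}
As $x^2\ne0$, the degree $k$ is even and $\chi(\reg_X)=n+1$. So $X=\widehat X/G$ with $G=\pi_1(X)$ finite, and
\[
\Ho^*(\reg_{\widehat X})=\IC[y_1,\dots,y_r]/(y_1^{d_1+1},\dots,y_r^{d_r+1})
\]
with one generator for each factor. Here $d_a=1$ for a Calabi--Yau factor, and $2d_a$ is the dimension for a hyperk\"ahler factor.

Let $O$ be a $G$-orbit of factors. The degree in the variables $y_a$, $a\in O$, defines a $G$-invariant grading. Since $x$ spans the invariants of cohomological degree $k$, it is homogeneous for this grading. Also, $x^n$ is a non-zero multiple of $\prod y_a^{d_a}$. Hence $n$ divides $|O|\cdot d_a$ for $a\in O$.

If $|G|$ is prime to $n$, then so is $|O|$, and $n$ divides every $d_a$. In particular there are no Calabi--Yau factors, and Proposition \ref{HKenough} applies. It also applies if $k=4$ and $n\ge3$, because then $\widehat X$ is a product of two hyperk\"ahler varieties of dimension $2n$ by \cite[Prop.\ 5.3]{Kru}.

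Finally, let $k=4$ and $n=2$. Then $N=8$ and $3$ divides $\prod(d_a+1)$. So $\widehat X=Y\times Y'$ with $Y$ a hyperk\"ahler fourfold. If $Y'$ is hyperk\"ahler, Proposition \ref{HKenough} applies. Otherwise $Y$ is an orbit by itself. Homogeneity then gives $x=yx'$, where $y\in\Ho^2(\reg_Y)$ and $x'\in\Ho^2(\reg_{Y'})$ both have non-zero square. The holomorphic form $\bar x$ is thus a product of symplectic forms on the fourfolds $Y$ and $Y'$, and Lemma \ref{monomial} applies.
\end{proof}

\section{Varieties with trivial canonical bundle}\label{trivial}

Throughout this section, $N\ge1$ and $\omega_X$ is trivialised by a holomorphic form $\vol$. We write $B=B(X)$ and $M=M(X)$. The map $b\mapsto b\cdot\vol$ is an isomorphism $B\to\Ho^*(X,\IC)$. In particular, we may regard $B$ as an algebra of operators on $\Ho^*(X,\IC)$.

\subsection{A derived invariant Lie algebra}

\begin{definition}
Let $\fn(X)$ be the Lie algebra of all endomorphisms $\xi$ of $\Ho^*(X,\IR)$ which preserve the grading by $p-q$, satisfy $[\xi,B]\subset B$, and are skew on $M$ with respect to $\langle\ ,\ \rangle$. We denote its image in $\End(M)$ by $\fg=\fg(X)$.
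\end{definition}

By Theorem \ref{HH}, an equivalence identifies $\fg(X)$ with $\fg(X')$.

Fix a K\"ahler class $\kappa$, and let $(e,h,f)$ be its Lefschetz triple. So $e$ is multiplication by $\kappa$, and $h$ acts on $\Ho^j(X,\IR)$ by $j-N$. In the hyperk\"ahler case, the action on $B$ in the next proof corresponds to the quaternionic $\mathrm{SU}(2)$-action on the cohomology ring; compare \cite{Ver}.

\begin{lemma}\label{lefschetz}
The operators $e$, $h$ and $f$ belong to $\fn(X)$.
\end{lemma}

\begin{proof}
They are real and preserve $p-q$. Clearly $e$ and $h$ are skew on $M$. So is $f$, as it is the only operator completing $(e,h)$ to an $\fsl_2$-triple. It remains to show that they normalise $B$.

Choose a K\"ahler metric in $\kappa$, so that $\fsl_2$ acts pointwise on smooth forms. Let $\mathcal B$ be the algebra of smooth $(0,*)$-forms with values in $\wedge^*T_X$, acting on smooth forms. At a point, $\mathcal B$ is generated by the contractions with $\partial/\partial z_j$ and the multiplications by $d\bar z_j$. Commutators with the Lefschetz operator and its adjoint preserve the span of these generators. Hence each $t\in\fsl_2$ defines a degree preserving derivation $D=[t,-]$ of $\mathcal B$. Since $t(\vol)=0$, we have $t(b\cdot\vol)=D(b)\cdot\vol$.

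Every class in $B$ has a unique representative $b$ for which $b\cdot\vol$ is harmonic. These representatives are preserved by $D$. In this way $D$ becomes an endomorphism of $B$, and we claim that it is a derivation.

Set $\tau(b)=\int_X(b\cdot\vol)\wedge\vol$. The top degree part of $\mathcal B$ is pointwise one-dimensional, so $\fsl_2$ kills it. Thus $\tau\circ D=0$ on $\mathcal B$. Applying this to a product of three of our representatives gives
\[
\tau\bigl(D(b_1)b_2b_3\bigr)+\tau\bigl(b_1D(b_2)b_3\bigr)+\tau\bigl(b_1b_2D(b_3)\bigr)=0\qquad\text{for }b_1,b_2,b_3\in B.
\]
The case $b_2=1$ shows that $D$ is skew for the pairing $\tau(bb')$. So the last summand equals $-\tau(D(b_1b_2)b_3)$. The pairing is perfect by Serre duality, and the claim follows. Consequently $[t,b]=D(b)$ as operators on $\Ho^*(X,\IC)=B\cdot\vol$.
\end{proof}

We get a grading $\fg=\bigoplus_j\fg_{2j}$ by the eigenvalues of $\ad h$. The piece $\fg_{2j}$ maps $\Ho^{p,p}$ to $\Ho^{p+j,p+j}$. Set
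\[
z=e-f,\qquad w=\exp(\pi z/2)\,.
\]
The next lemma is the use of the Hodge--Riemann relations made by Looijenga and Lunts \cite{LL}. The same positivity underlies the signature invariants of \cite{Abu26a}.

\begin{lemma}\label{positive}
The form $(u,v)=\langle u,wv\rangle$ is a scalar product on $M$. The adjoint of $\xi\in\fg_{2j}$ is $\xi^*=-w^{-1}\xi w\in\fg_{-2j}$.
\end{lemma}

\begin{proof}
Let $u,v\in\Ho^{p,p}(X,\IR)$ be primitive, and set $m=N-2p$. Then $w(e^jv/j!)=(-1)^je^{m-j}v/(m-j)!$. Therefore
\[
\bigl(e^ju/j!\,,\,e^jv/j!\bigr)=\frac{(-1)^p}{j!\,(m-j)!}\int_X\kappa^muv\,,
\]
which is symmetric and positive definite by the Hodge--Riemann relations. Different summands of the Lefschetz decomposition are orthogonal. The formula for $\xi^*$ holds because $\xi$ is skew for $\langle\ ,\ \rangle$. Finally, $w$ normalises $\fg$ since $z\in\fg$, and it conjugates $h$ to $-h$.
\end{proof}

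\subsection{Short varieties}

\begin{definition}
We call $X$ \textit{short} if $\fg_4$ annihilates $1\in\Ho^0(X,\IR)$.
\end{definition}

\begin{prop}\label{short}
If $X$ has enough forms, then it is short.
\end{prop}

\begin{proof}
Every element of $\fg_4$ lifts to some $\xi\in\fn(X)$ of bidegree $(2,2)$. Set $\delta=\xi(1)\in\Ho^2(\Omega_X^2)$. For $a\in\Ho^q(\reg_X)\subset B$, the operator $[\xi,a]$ lies in $B$ and has bidegree $(2,q+2)$. No element of $B$ raises the first index, so $[\xi,a]=0$ and $\xi(a)=\delta a$. Since $\xi$ is real, conjugation gives
\begin{equation}\label{onforms}
\xi(\alpha)=\delta\alpha\qquad\text{for every holomorphic form }\alpha.
\end{equation}

Let $\theta,\theta'\in\Ho^0(\wedge^*T_X)$ be homogeneous. As $[\xi,\theta]$ lies in the graded commutative algebra $B$, we have $[[\xi,\theta],\theta']=0$. We apply this operator to $\vol$. In each of the four resulting terms, $\xi$ is evaluated on a holomorphic form. So (\ref{onforms}) yields
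\begin{equation}\label{double}
[[\delta,\theta],\theta'](\vol)=0\,,
\end{equation}
where $\delta$ acts by multiplication.

For a local $1$-form $u$, the commutator of multiplication by $u$ and contraction with $\theta$ is, up to sign, contraction with $\iota_u\theta$. Using this twice, we find for a local $2$-form $\eta$ that
\[
[[\eta,\theta],\theta']=\pm\{\theta,\theta'\}_\eta\,.
\]
Here the right-hand side is the polyvector (\ref{bracket}), with $W$ the cotangent space, acting by contraction. The sign depends only on the degrees of $\theta$ and $\theta'$. Let $\theta$ and $\theta'$ run through a homogeneous basis of $\Ho^0(\wedge^*T_X)$, and consider the bundle map
\[
\varphi\colon\Omega_X^2\to\bigoplus_{\theta,\theta'}\Omega_X^*\,,\qquad\eta\mapsto\bigl(\{\theta,\theta'\}_\eta\cdot\vol\bigr)_{\theta,\theta'}\,.
\]
Then (\ref{double}) says that $\Ho^2(\varphi)(\delta)=0$.

Now choose a Ricci-flat K\"ahler metric. It gives a parallel conjugate-linear isomorphism $T_X\cong\Omega_X$. By Bochner's principle, this exchanges the holomorphic polyvector fields with the holomorphic forms. As $X$ has enough forms and $\omega_X$ is trivial, $\varphi$ is injective at some point. Moreover, $\varphi$ is parallel. So it is injective everywhere and has a parallel, hence holomorphic, left inverse. It follows that $\Ho^2(\varphi)$ is injective and $\delta=0$.
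\end{proof}

Let $V\subset M$ be the $\fg$-submodule generated by $1$. It contains the class $\pt$ of a point. Let $\fs$ be the image of $\fg$ in $\End(V)$, and let $S\subset\mathrm{GL}(V)$ be the connected group with Lie algebra $\fs$. We use the same letters for elements of $\fg$ and their images in $\fs$.

\begin{lemma}\label{three}
The module $V_\IC$ is irreducible and $\fs$ is semisimple. If $X$ is short, then $\fs=\fs_{-2}\oplus\fs_0\oplus\fs_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{positive}, $V_\IC$ is a direct sum of irreducible modules. The eigenvalue $-N$ of $h$ is simple, so one summand contains $1$ and equals $V_\IC$. Hence $\fs$ is reductive and its centre consists of scalars. These are skew for $\langle\ ,\ \rangle$, and $\langle1,\pt\rangle\ne0$, so they vanish.

Let $X$ be short. We show by induction that $\fg_{2j}\cdot1=0$ for $j\ge2$. Let $\xi\in\fg_{2j}$ with $j\ge3$. For $\zeta\in\fg_{-2}$ we have $\zeta\xi(1)=[\zeta,\xi](1)=0$. So $\xi(1)$ is killed by $\fg_{-2}$, and hence by $\fg_{-2j}=(\ad f)^{j-1}\fg_{-2}$. This gives $(\xi(1),\xi(1))=(1,\xi^*\xi(1))=0$.

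Thus the ideal $\fg_{\ge4}$ of $\fg_{\ge2}$ kills $1$. By the Poincar\'e--Birkhoff--Witt theorem, $1$ generates $V$ as a $\fg_{\ge2}$-module. So $\fg_{\ge4}$ kills $V$.
\end{proof}

\subsection{Comparison of the two gradings}
Let $X$ be short, and let $\Phi\colon\D(X)\to\D(X')$ be an equivalence. We identify $M(X')$ with $M$ by means of $\Phi^{\Ho}$. A K\"ahler class on $X'$ then gives a second triple $(e',h',f')$ in $\fg$, and we use primes for all the data attached to $X'$. The eigenvalues of $h'$ on $M$ lie in $\{-N,-N+2,\dots,N\}$. The extreme ones are simple, with eigenvectors $1'$ and $\pt'$. The first difficulty is to show that these vectors lie in $V$.

By Lemma \ref{positive}, both $\Ad w$ and $\Ad w'$ are Cartan involutions of $\fs$. Let $\fs=\fk\oplus\fp$ be the Cartan decomposition for $\Ad w$, and let $K\subset S$ be the compact connected subgroup with Lie algebra $\fk$. Over $\IC$, the element $iz$ is conjugate to $h$. On the eigenspace of $\ad(iz)$ with eigenvalue $2j$, the involution $\Ad w$ acts by $(-1)^j$. So Lemma \ref{three} shows that
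\begin{equation}\label{hermitian}
\fk\text{ is the centraliser of }z\text{ in }\fs.
\end{equation}

Thus $\fs$ is of Hermitian type, and the following theorem of Harish-Chandra applies \cite[Ch.\ VIII, Prop.\ 7.4, Cor.\ 7.6]{Hel}. Every maximal abelian subalgebra $\mathfrak t\subset\fk$ is a Cartan subalgebra of $\fs$. There are roots $\beta_1,\dots,\beta_r$ of $\mathfrak t_\IC$, with root spaces in $\fp_\IC$, and pairwise commuting associated $\fsl_2$-triples $(E_j,H_j,F_j)$, such that the $E_j+F_j$ form a basis of a maximal abelian subspace of $\fp$.

\begin{prop}\label{conjugate}
The vectors $1'$ and $\pt'$ lie in $V$, and $h'$ is $S$-conjugate to $h$ in $\fs$. In particular, $X'$ is short.
\end{prop}

\begin{proof}
We first show that $N$ and $-N$ are eigenvalues of $h'$ on $V$. Neither this nor the conjugacy statement is affected if we conjugate the primed triple in $\fs$ by an element of $S$. As all Cartan involutions are conjugate, we may assume that $\Ad w'=\Ad w$ on $\fs$. Then $z'\in\fk$ and $h,h'\in\fp$. Furthermore, the eigenvalues of $\ad(iz')$ on $\fp_\IC$ are congruent to $2$ modulo $4$. We choose $\mathfrak t$ containing $z'$ and obtain
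\begin{equation}\label{atleast}
|\beta_j(iz')|\ge2\qquad\text{for all }j.
\end{equation}

The element $h\in\fp$ is $K$-conjugate to some $\sum t_j(E_j+F_j)$ with $t_j\in\IR$. So over $\IC$ it is conjugate to $\sum t_jH_j$. Then $2t_j$ is an eigenvalue of $\ad h$, and Lemma \ref{three} gives $|t_j|\le1$. Since $N$ is an eigenvalue of $h$ on $V$, there is a weight $\mu$ of $V_\IC$ with $\sum t_j\mu(H_j)=N$. Hence $\sum|\mu(H_j)|\ge N$.

The reflections in the orthogonal roots $\beta_j$ show that $\mu-\sum_{j\in J}\mu(H_j)\beta_j$ is a weight of $V_\IC$ for every $J\subset\{1,\dots,r\}$. By (\ref{atleast}), the largest and the smallest value of these weights on $iz'$ differ by
\[
\sum_j|\mu(H_j)|\cdot|\beta_j(iz')|\ge2N\,.
\]
On the other hand, $iz'$ is conjugate to $h'$, whose eigenvalues lie in $[-N,N]$. So both $N$ and $-N$ occur on $V$, which means that $1',\pt'\in V$.

After a further conjugation by $K$, the elements $h$ and $h'$ lie in the same closed Weyl chamber of a maximal abelian subspace of $\fp$. We extend this subspace to a Cartan subalgebra of $\fs_\IC$, and choose positive roots for which $h$ and $h'$ are dominant. Let $\lambda$ be the highest weight of $V_\IC$. Then $\lambda(h)=N=\lambda(h')$.

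Consider a simple factor of $\fs_\IC$. It acts non-trivially on $V_\IC$, so it has a simple root $\beta$ such that $\lambda-\beta$ is a weight. The eigenvalue $N$ is simple for both $h$ and $h'$. So the even integers $\beta(h)$ and $\beta(h')$ are at least $2$. By Lemma \ref{three}, the highest root of this factor has value at most $2$ on $h$. Hence $\beta(h)=2$, and the other simple roots of the factor vanish on $h$.

It follows that every simple root of $\fs_\IC$ is non-negative on $h'-h$. The dominant weight $\lambda$ is non-zero on each simple factor, so it is a combination of the simple roots with strictly positive coefficients. Now $\lambda(h'-h)=0$ forces $h'=h$.

In particular, $4$ is not an eigenvalue of $\ad h'$ on $\fs$. Since $1'\in V$, the variety $X'$ is short.
\end{proof}

\subsection{Ranks of transforms of line bundles}
The class $\exp(i\kappa)$ used below also appears, in a different argument, in \cite{Abu26b}.

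\begin{theorem}\label{rank}
Let $X$ be short. Then the conclusions of Theorem \ref{main} hold for every equivalence $\Phi\colon\D(X)\to\D(X')$.
\end{theorem}

\begin{proof}
By Proposition \ref{conjugate}, the situation is symmetric in $X$ and $X'$. In view of Lemma \ref{trace}, it suffices to show that the polynomial
\begin{equation}\label{poly}
m\mapsto\rk\Phi(L^m)=\langle v(L^m),\pt'\rangle
\end{equation}
is non-zero. Take $\kappa=c_1(L)$. Let $c\in\Ho^{p,p}(X,\IR)$ be the non-zero component of $\pt'$ of lowest degree. The coefficient of $m^{N-p}$ in (\ref{poly}) is a non-zero multiple of $\int_X\kappa^{N-p}c$. So is $\langle\gamma,c\rangle$, where $\gamma=\exp(i\kappa)\in V_\IC$. We will show that $\langle\gamma,c\rangle\ne0$.

Choose an Iwasawa decomposition $S=KAU$ with $h$ in the closed positive chamber. The Lie algebra of $AU$ lies in $\fs_0\oplus\fs_2$, so $AU$ preserves the line $\IR\cdot\pt$. Hence the orbit $S\cdot[\pt]\subset\IP(V)$ equals $K\cdot[\pt]$ and is compact. It contains $[\pt']$ by Proposition \ref{conjugate}. Therefore it also contains
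\[
[c]=\lim_{t\to\infty}\exp(-th)[\pt']\,.
\]
So $c$ is a non-zero multiple of $g(\pt)$ for some $g\in K$.

The formula $f(\kappa^j)=j(N-j+1)\kappa^{j-1}$ gives $z\gamma=-iN\gamma$, and this eigenvalue of $z$ is simple. By (\ref{hermitian}), $g$ commutes with $z$. Thus $g^{-1}\gamma$ is a non-zero multiple of $\gamma$. As $\langle\gamma,\pt\rangle=1$, we get $\langle\gamma,g(\pt)\rangle=\langle g^{-1}\gamma,\pt\rangle\ne0$.
\end{proof}

\subsection{Calabi--Yau factors}

\begin{prop}\label{noCY}
If $X$ is short and $\chi(\reg_X)\ne0$, then $\widehat X$ is a product of hyperk\"ahler varieties.
\end{prop}

\begin{proof}
Suppose that $\widehat X$ has a strict Calabi--Yau factor $Z$ of dimension $d\ge4$. Let $\kappa_Z$ be the component along $Z$ of the pull-back of $\kappa$. The span $R\subset\Ho^*(Z,\IC)$ of the powers of $\kappa_Z$ is the isotypic component of highest weight $d$ for the Lefschetz triple. Let $\xi_Z$ be multiplication by $\kappa_Z^3$ on $R$, and zero on the other isotypic components. This operator is real of bidegree $(3,3)$. It is skew for every $\fsl_2$-invariant pairing.

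We identify $\Ho^*(Z,\IC)$ with $B(Z)$, so that $R\subset B^d(Z)$, and claim that $\xi_Z$ is a derivation. For $0<i<d$, the space $B^i(Z)$ maps $\Ho^0(Z,\IC)\subset R$ to $\Ho^i(\reg_Z)=0$. As $\fsl_2$ acts by derivations, it follows that $B^i(Z)\cdot R=0$. Let $b$ and $b'$ be homogeneous of positive degree. Then $bb'$ is orthogonal to $R$ for the pairing $\tau$ from the proof of Lemma \ref{lefschetz}. Hence $\xi_Z(bb')=0$. The sum $\xi_Z(b)b'+b\,\xi_Z(b')$ vanishes by skewness if both degrees are $d$, and termwise otherwise. This proves the claim.

By the K\"unneth formula, the sum $\xi$ of the $\xi_Z$ over all Calabi--Yau factors lies in $\fn(\widehat X)$. It commutes with the deck transformations, so it defines an element of $\fg_6$. But $\xi(1)=\sum_Z\kappa_Z^3\ne0$, which contradicts Lemma \ref{three}.
\end{proof}

\section{The general case}\label{general}

\subsection{The fibration defined by an equivalence}
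Kawamata \cite{Kaw} compared the two canonical bundles on the support of a Fourier--Mukai kernel. Toda \cite{Tod} restricted equivalences to intersections of pluricanonical divisors. We combine these ideas with the quotient theorem of Campana \cite{Cam}, in the following form; see also \cite[Thm.\ IV.4.16]{Kol}.

Let $\Gamma\subset X\times X'$ be a closed subset all of whose fibres over $X'$ are connected. Consider the equivalence relation on $X$ generated by lying in the same fibre. Then there are a dense open subset $X^\circ\subset X$ and a proper surjective morphism $X^\circ\to Q$ whose fibres are equivalence classes.

\begin{prop}\label{leaves}
Let $\Phi\colon\D(X)\to\D(X')$ be an equivalence. There are dense open subsets $U\subset X$ and $U'\subset X'$, and smooth projective morphisms $U\to Q\leftarrow U'$ with connected fibres over a smooth quasi-projective base, such that for all $s\in Q$:
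\begin{enumerate}
\item The fibre $X_s$ has a canonical bundle of finite order.
\item There is an equivalence $\Phi_s\colon\D(X_s)\to\D(X'_s)$ with
\[
\rk\Phi_s(L|_{X_s})=\rk\Phi(L),\qquad\rk\Phi_s^{-1}(L'|_{X'_s})=\rk\Phi^{-1}(L')
\]
for all line bundles $L$ on $X$ and $L'$ on $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cE$ be the kernel of $\Phi$, let $\Gamma\subset X\times X'$ be its support, and let $p$ and $q$ be the projections. The kernel of $\Phi^{-1}$ has the same support. The fibres of $\Gamma$ over $X$ and over $X'$ are non-empty and connected \cite[Sect.\ 6.1]{Huy}. So the quotient theorem gives morphisms $X^\circ\to Q$ and $X'^\circ\to Q'$.

For $A\subset X$ write $\Gamma(A)=q(\Gamma\cap p^{-1}A)$, and likewise for subsets of $X'$. Call a set saturated if it is a union of equivalence classes. Then $A\mapsto\Gamma(A)$ is a bijection between the saturated subsets of $X$ and those of $X'$. It respects complements and closedness, hence also openness. After shrinking, we may therefore assume that $\Gamma(X^\circ)=X'^\circ$, and that both morphisms and both bases are smooth. The fibres are connected, since equivalence classes are.

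Compatibility with Serre functors gives $\cE\otimes p^*\omega_X\cong\cE\otimes q^*\omega_{X'}$. Let $C\to\Gamma$ be a morphism from a smooth projective curve. Some cohomology sheaf of $\cE$ pulls back to a sheaf of positive rank on $C$. Comparing degrees, we find that $p^*\omega_X$ and $q^*\omega_{X'}$ have the same degree on $C$. If $A\subset X$ is closed, every curve in $\Gamma(A)$ is the image of a curve in $\Gamma\cap p^{-1}A$. Hence, if $\omega_X$ is numerically trivial on $A$, then $\omega_{X'}$ is numerically trivial on $\Gamma(A)$. The same holds with $X$ and $X'$ exchanged.

A fibre $X_s$ is the union of the countably many closed sets obtained from one of its points by applying $\Gamma$ an even number of times. Being irreducible, it equals one of them. So $\omega_{X_s}\cong\omega_X|_{X_s}$ is numerically trivial, and (i) follows.

Let $U\subset X^\circ$ be a non-empty saturated open set, and put $U'=\Gamma(U)$. The functor $\Phi$ identifies the complexes supported outside $U$ with those supported outside $U'$. On the Verdier quotients it induces an equivalence $\D(U)\to\D(U')$ with kernel $\cE|_{U\times U'}$. In the same way, $\mathrm{id}\boxtimes\Phi$ induces an equivalence $\D(U\times U)\to\D(U\times U')$. This sends $\reg_\Delta$ to $\cE|_{U\times U'}$ and is linear over the functions on the first factor. Together with the symmetric statement, this shows that both maps
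\[
\reg(U)\xrightarrow{\ p^*\ }\End(\cE|_{U\times U'})\xleftarrow{\ q^*\ }\reg(U')
\]
are ring isomorphisms. The resulting isomorphisms $\reg(U)\cong\reg(U')$ are compatible with restriction, and they make $\D(U)\to\D(U')$ linear.

Passing to the limit over $U$, we get an isomorphism $\IC(Q)\cong\IC(Q')$. We also get an equivalence between the derived categories of the two generic fibres which is linear over this field. After shrinking, $Q=Q'$. By Orlov's theorem over $\IC(Q)$, this equivalence and its inverse have kernels on the product of the generic fibres. Shrinking $Q$ again, we extend the two kernels to perfect complexes on $U\times_QU'$, along with the isomorphisms which express that they are mutually inverse. Their restrictions over $s$ define $\Phi_s$ and $\Phi_s^{-1}$.

The relative transform of $L|_U$ is a perfect complex on $U'$. It agrees with $\Phi(L)$ on the generic fibre, and restricts to $\Phi_s(L|_{X_s})$ by base change. This gives the first equality of ranks. The second follows in the same way.
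\end{proof}

\subsection{Forms on the fibres}

\begin{lemma}\label{restrict}
Let $X_s\subset X$ be a smooth subvariety with trivial normal bundle and with canonical bundle of finite order. Assume that the twisted forms of $X$ are non-degenerate at some point of $X_s$. Then the canonical cover $Z=\widetilde X_s$ has enough forms.
\end{lemma}

\begin{proof}
The pull-back $\mathcal W$ of $\Omega_X$ to $Z$ is an extension
\[
0\to\reg_Z^{\oplus r}\to\mathcal W\to\Omega_Z\to0\,.
\]
The pull-back of $\omega_X$ is trivial, so every twisted $k$-form on $X$ gives a section $\alpha$ of $\wedge^k\mathcal W$.

Fix a Ricci-flat K\"ahler metric on $Z$. Choose a smooth splitting of $\mathcal W$ for which its holomorphic structure is $\bar\partial+b$, where $b$ is the harmonic representative of the extension class in $\Ho^1(T_Z^{\oplus r})$. Write $\alpha=\sum_j\alpha_j$, with $\alpha_j$ a smooth section of $\wedge^j\IC^r\otimes\Omega_Z^{k-j}$. Then
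\[
\bar\partial\alpha_0=0,\qquad\bar\partial\alpha_j=-b\cdot\alpha_{j-1}\quad\text{for }j\geq1.
\]
We claim that all the $\alpha_j$ are holomorphic. If $\alpha_{j-1}$ is holomorphic, then it is parallel, and so is the bundle map $t\mapsto t\cdot\alpha_{j-1}$ on $T_Z^{\oplus r}$. A parallel bundle map commutes with $\bar\partial$ and $\bar\partial^*$. Hence $b\cdot\alpha_{j-1}$ is harmonic. It is also $\bar\partial$-exact, so it vanishes. The claim follows by induction.

At each point, therefore, $\alpha$ is a sum of products of elements of $\wedge^*\IC^r$ with values of holomorphic forms on $Z$. Contraction with tangent vectors of $Z$ kills $\wedge^*\IC^r$. So if a bivector $\eta$ tangent to $Z$ annihilates the brackets of all holomorphic forms on $Z$, then it annihilates the brackets of all twisted forms on $X$. Over the point in the statement, this forces $\eta=0$.
\end{proof}

\subsection{Proofs of the main results}

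\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trace}, it suffices to prove (i). Apply Proposition \ref{leaves}, and choose a fibre $X_s$ which meets the dense open set where the twisted forms are non-degenerate. If $X_s$ is a point, the ranks in question are $\pm1$. Otherwise, $\widetilde X_s$ is short by Lemma \ref{restrict} and Proposition \ref{short}. Lift $\Phi_s$ to an equivalence $\widetilde\Phi_s$ of the canonical covers. The line bundle $\widetilde L=\pi^*(L|_{X_s})$ is ample, and
\[
\rk\Phi(L^m)=\rk\Phi_s(L^m|_{X_s})=\rk\widetilde\Phi_s(\widetilde L^m)\,.
\]
By Theorem \ref{rank}, this is non-zero for all but finitely many $m$. The same theorem gives the statement for $\Phi^{-1}(L'^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HKthm}]
Let $X'$ be a Fourier--Mukai partner of $X$. The homological units agree by Proposition \ref{HKenough} and Theorem \ref{main}. In particular $\chi(\reg_{X'})\ne0$. The canonical cover $\widetilde X$ has enough forms, so it is short. It is derived equivalent to $\widetilde X'$, which is then short by Proposition \ref{conjugate}. By Proposition \ref{noCY}, the universal cover of $X'$ is a product of hyperk\"ahler varieties.
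\end{proof}

\begin{proof}[Proof of Corollary \ref{Pcor}]
A Fourier--Mukai partner of $X$ has trivial canonical bundle. Its homological unit is $\IC[x]/x^{n+1}$ with $\deg x=k$, by Proposition \ref{Penough} and Theorem \ref{main}.
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{Forms on the fibres suffice}
The twisted forms on $X$ were used only to show that one canonical cover $\widetilde X_s$ is short. So the conclusions of Theorem \ref{main} hold for $\Phi$ whenever some fibre in Proposition \ref{leaves} has enough forms. These forms need not extend to $X$.

\subsection{The Hodge number $h^{1,1}$}
Let $\omega_X$ be trivial and let $X$ be short. By Lemma \ref{lefschetz}, the module $V$ contains every K\"ahler class. So the eigenspace of $h$ on $V$ with eigenvalue $2-N$ is all of $\Ho^{1,1}(X,\IR)$. The same holds for $h'$, and Proposition \ref{conjugate} gives $h^{1,1}(X)=h^{1,1}(X')$. In particular, $h^{1,1}$ is a derived invariant of the varieties in Corollary \ref{Pcor}.

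\subsection{What remains open}\label{limits}
A strict Calabi--Yau variety of dimension $N\ge3$ does not have enough forms, because the bracket of two volume forms has degree $2N-2>N$. Proposition \ref{noCY} shows that, when $\chi(\reg_X)\neq0$, a Calabi--Yau factor of the universal cover also rules out shortness. Our method therefore gives nothing for $\IP^1[k]$-units with $k\ge3$, although the cases $k\le4$ are covered by \cite{Abu17}. Nor does it apply to those varieties with $\IP^2[k]$-units in \cite[Sect.\ 6.2]{Kru} which are built from Calabi--Yau varieties of dimension at least $4$.

For $n\ge3$, we know of no variety with a $\IP^n[k]$-unit for which $|\pi_1(X)|$ has a factor in common with $n$. If there is none, Corollary \ref{Pcor} answers Krug's question for all $n\ge3$.

\end{document}
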